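# Friction Drag on a Sphere in a Nematic Liquid Crystal Beyond the Fixed Director Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A particle moving through a nematic distorts the director field, so its friction depends on its speed. We derive the force on a sphere to first order in the Ericksen number $Er$ by matched asymptotic expansions, for arbitrary viscosities, Frank constants, anchoring strength and direction of motion. The correction is not analytic in the velocity. It comes from distances of order $1/Er$ particle radii and consists of a uniform backflow and a uniform tilt of the director, both given explicitly. For the Saturn ring, and for any other pattern with a centre of symmetry, it depends on the particle only through the two friction coefficients at zero speed. For these patterns the friction along and across the director always falls with speed, whereas in oblique motion the tilt can make it rise. For zero anchoring the whole law is explicit. An aligning field and unsteady motion are also treated.

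PACS: 61.30.Dk; 61.30.Jf; 83.80.Xz

## I. Introduction

Sedimentation, optical trapping and microrheology in liquid crystals all rely on the relation between the velocity $\mathbf U$ of a particle and the force $\mathbf F$ that drives it. In a nematic this relation involves the director, which the flow itself turns. The strength of the coupling is measured by the Ericksen number $Er=\gamma_1UR/K$, where $R$ is the particle radius, $\gamma_1$ the rotational viscosity and $K$ a typical elastic constant. With $K=10^{-11}$ N, $\gamma_1=0.08$ Pa s and $R=10\,\mu$m it reaches unity at about $12\,\mu$m/s. The Reynolds number is more than five orders of magnitude smaller.

It is usual to keep the director at its static value when $Er\ll1$. This cannot be right everywhere. At a distance $r$ the director relaxes in a time $\gamma_1r^2/K$, while the particle passes in a time $r/U$. Beyond the length
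$$\ell=\frac{K}{\gamma_1U}=\frac{R}{Er}$$
elasticity is too slow to hold the director, however slowly the particle moves. We shall see that this distant region controls the first correction to the drag.

The limit $Er\to0$ has been studied in detail. Heuer, Kneppe and Schneider [1] solved it numerically for a uniform director. Ruhwandl and Terentjev [2], whose work is our starting point, included the distortion due to anchoring. For MBBA they found $F_\perp/F_\parallel=1.50$ with a Saturn ring and $1.69$ with a uniform director. Stark and Ventzki [3] added the dipole pattern, and Loudet et al. [4] measured the anisotropy. On the analytical side, Mondiot et al. [5] worked to first order in the viscous anisotropy, and Gómez-González and del Álamo [6] obtained closed formulas for a uniform director from a regularised point force. Golovaty and Yip [7] determined the far flow field in an order tensor model.

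In all these calculations the force is linear in the velocity. The studies of a sphere at finite $Er$ that we know of are numerical and concern particular materials and patterns [8,9]. Here we derive the general law
$$\mathbf F=\mathbf M(\mathbf n_\infty+\mathbf m^*)\cdot(\mathbf U-\mathbf u^*)+\mathbf Q(\mathbf U), \tag{1}$$
correct through relative order $Er$. In it $\mathbf M(\mathbf n)$ is the zero-speed resistance tensor for a far director $\mathbf n$. The backflow $\mathbf u^*$ and the tilt $\mathbf m^*$ are given by Eq. (15). The term $\mathbf Q$ is a quadratic form, which vanishes when the static pattern has a centre of symmetry.

The method is that developed for weak fluid inertia by Proudman and Pearson [10] and by Brenner and Cox [11]. The length $\ell$ is known as the cutoff in the drag on a disclination line [12]. The tilt has no counterpart in the inertial problem, and it contributes at the same order as the backflow. As in Refs. [10,11], the derivation is an asymptotic expansion, and we do not give a rigorous bound on its remainder.

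Section II contains the equations and the limit $Er\to0$. In Sec. III we solve the distant region, and in Sec. IV we match it to the neighbourhood of the sphere and obtain Eq. (1). Section V evaluates the law, and Sec. VI discusses how it could be tested.

## II. Basic Concepts

We use the Ericksen–Leslie equations without inertia [13]. A comma denotes a derivative, and repeated Cartesian indices are summed. Let $A_{ij}$ and $\Omega_{ij}$ be the symmetric and antisymmetric parts of $v_{i,j}$. Let $\mathbf N=\dot{\mathbf n}-\boldsymbol\Omega\mathbf n$, where the dot is the material derivative. The dissipation per unit volume is
$$D=\alpha_1(\mathbf n\cdot\mathbf A\mathbf n)^2+\alpha_4A_{ij}A_{ij}+(\alpha_5+\alpha_6)|\mathbf A\mathbf n|^2+\gamma_1|\mathbf N|^2+2\gamma_2\mathbf N\cdot\mathbf A\mathbf n , \tag{2}$$
with $\gamma_1=\alpha_3-\alpha_2$ and, by Parodi's relation, $\gamma_2=\alpha_2+\alpha_3=\alpha_6-\alpha_5$. The Leslie stress and the viscous molecular field are
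$$\sigma'_{ij}=\frac12\frac{\partial D}{\partial v_{i,j}},\qquad \mathbf g=\frac12\frac{\partial D}{\partial\dot{\mathbf n}}=\gamma_1\mathbf N+\gamma_2(\mathbf A\mathbf n)_\perp ,$$
where $\perp$ means the part normal to $\mathbf n$. The Miesowicz viscosities are
$$\eta_a=\tfrac12\alpha_4,\qquad\eta_b=\tfrac12(\alpha_3+\alpha_4+\alpha_6),\qquad\eta_c=\tfrac12(\alpha_4+\alpha_5-\alpha_2).$$

Let $E$ be the Frank energy density, with splay, twist and bend constants $K_1,K_2,K_3$, and let $\mathbf h$ be the transverse part of its molecular field. Both $D$ and $E$ are taken positive definite. The total stress is
$$\sigma_{ij}=\sigma'_{ij}-P\delta_{ij}+\tau_{ij},\qquad\tau_{ij}=E\delta_{ij}-n_{k,i}\frac{\partial E}{\partial n_{k,j}},$$
where $P$ is the pressure plus $E$. Since $\tau_{ij,j}=-h_kn_{k,i}$, the balances of torque, force and mass read
$$\mathbf h=\mathbf g, \tag{3}$$
$$[\mathcal L(\mathbf n)\mathbf v]_i\equiv\sigma'_{ij,j}-g_kn_{k,i}=P_{,i},\qquad v_{i,i}=0. \tag{4}$$

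We work in the frame of the sphere, which does not rotate. In steady motion $\dot{\mathbf n}=(\mathbf v\cdot\nabla)\mathbf n$, so $\mathcal L(\mathbf n)$ is a linear operator on $\mathbf v$. On the sphere $\mathbf v=0$, and the anchoring, weak or strong, depends only on the angle between $\mathbf n$ and the normal. At infinity $\mathbf v\to-\mathbf U$ and $\mathbf n\to\mathbf n_\infty=\hat{\mathbf z}$. The driving force is
$$F_i=-\oint\sigma_{ij}\,dS_j \tag{5}$$
over any surface that encloses the sphere.

We need two properties of the static pattern $\mathbf n_0$.

- **(a)** It is symmetric about the $z$ axis, and $\mathbf n_0-\mathbf n_\infty=O(r^{-2})$, with the corresponding decay of derivatives. The decay is $r^{-2}$ for the dipole and $r^{-3}$ for the Saturn ring and for weak anchoring [14].
- **(b)** It is not at a threshold of instability. That is, the linearised static problem has no nonzero solution that decays at infinity.

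For zero anchoring $\mathbf n_0=\mathbf n_\infty$, and (b) follows from the positivity of $E$. If there are defects, their cores are understood to be resolved, for instance by an order tensor, with the core size fixed as $Er\to0$. We use only the smoothness, spatial symmetry and positive dissipation of the core equations, and not their form.

As $Er\to0$, Eq. (3) gives $\mathbf n=\mathbf n_0$, and the flow obeys $\mathcal L(\mathbf n_0)\mathbf v_0=\nabla P_0$. This is the Euler–Lagrange equation of $\int D\,dV$ at fixed $\mathbf n_0$. Multiply it by $\mathbf v_0$, integrate by parts and use $D=\sigma'_{ij}v_{i,j}+\mathbf g\cdot\dot{\mathbf n}$. The result is
$$\mathbf F_0\cdot\mathbf U=\min_{\mathbf v}\int D\,dV , \tag{6}$$
where the minimum is over incompressible flows with the given boundary values. The flow is therefore unique, and $\mathbf F_0=\mathbf M(\mathbf n_\infty)\cdot\mathbf U$ with a symmetric positive tensor
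$$M_{ij}(\mathbf n)=M_\perp\delta_{ij}+(M_\parallel-M_\perp)n_in_j . \tag{7}$$

The force density $-g_kn_{k,i}$ survives in this limit, because a distortion of order $Er$ carries an elastic stress comparable to the viscous one. It is retained in Ref. [7]. It is lost if the elastic stress is evaluated on $\mathbf n_0$, as in Ref. [2]. Since the forces in Ref. [2] were obtained from the dissipation, Eq. (6) shows that they are upper bounds for $M_\parallel U$ and $M_\perp U$, apart from discretisation error and the treatment of the core.

## III. Analytical Method

At distances $r\sim\ell$ the sphere acts as a point force $\mathbf F$. Put $\mathbf v=-\mathbf U+\mathbf u$ and $\mathbf n=\hat{\mathbf z}+\mathbf m$. In this outer region $u/U$ and $m$ are of order $Er$. Nonlinear terms, higher force multipoles and, by (a), the static distortion are smaller by at least one further power of $Er$. We must therefore solve the linearised equations with a source $\mathbf F\delta(\mathbf r)$, keeping the advection $\dot{\mathbf m}=-(\mathbf U\cdot\nabla)\mathbf m$.

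This can be done exactly by a decomposition into plane waves [15]. Let $\langle\cdots\rangle$ be the average over unit vectors $\mathbf k$, and write
$$\xi=\mathbf k\cdot\mathbf r,\qquad w=\mathbf k\cdot\mathbf U .$$
A prime on a function of $\xi$ denotes its derivative. Applying the Laplacian to $\langle\delta(\xi)\rangle=1/(2r)$ gives
$$\delta(\mathbf r)=-\frac1{2\pi}\langle\delta''(\xi)\rangle . \tag{8}$$
It suffices to solve for fields that depend on $\xi$ alone and then to average.

Write $\mathbf k=\sin\theta\,\mathbf e_1+\cos\theta\,\hat{\mathbf z}$ with a unit vector $\mathbf e_1\perp\hat{\mathbf z}$, and define
$$\mathbf t_1=\cos\theta\,\mathbf e_1-\sin\theta\,\hat{\mathbf z},\qquad\mathbf t_2=\mathbf e_2=\hat{\mathbf z}\times\mathbf e_1 .$$
An incompressible plane wave has $\mathbf u=\sum_su_s(\xi)\mathbf t_s$ and $\mathbf m=\sum_sm_s(\xi)\mathbf e_s$, with $s=1,2$. The pressure balances the force along $\mathbf k$. Substitution into Eq. (2) and into the Frank energy gives
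$$D=\sum_s\left(\eta_su_s'^2+2b_su_s'\dot m_s+\gamma_1\dot m_s^2\right),\qquad E=\frac12\sum_s\kappa_sm_s'^2 .$$
With $q=\cos\theta$ the coefficients are
$$\begin{aligned}
\eta_1&=\eta_b(1-q^2)+\eta_cq^2+\alpha_1q^2(1-q^2),& b_1&=\alpha_2q^2-\alpha_3(1-q^2),\\
\eta_2&=\eta_a(1-q^2)+\eta_cq^2,& b_2&=\alpha_2q,\\
\kappa_s&=K_s(1-q^2)+K_3q^2 .
\end{aligned}\tag{9}$$
These are the splay–bend and twist–bend modes known from light scattering [13]. Positivity of $D$ implies $\eta_s>0$ and
$$\Gamma_s\equiv\gamma_1-b_s^2/\eta_s>0 .$$

Let $f_s=\mathbf t_s\cdot\mathbf F$, and drop the index $s$ for the moment. The force balance, integrated once, and the torque balance are
$$\eta u'+b\dot m=\frac f{2\pi}\delta'(\xi),\qquad\gamma_1\dot m+bu'=\kappa m'' . \tag{10}$$
Insert $\dot m=-wm'$ and integrate again, with $u$ and $m$ vanishing at infinity:
$$\eta u=\frac f{2\pi}\delta(\xi)+bwm,\qquad\kappa m'+\Gamma wm=\frac{bf}{2\pi\eta}\delta(\xi). \tag{11}$$
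The decaying solution of the second equation is a one-sided exponential. With $\Theta$ the step function, the outer fields are thus
$$\mathbf m(\mathbf r)=\frac1{2\pi}\sum_s\left\langle\mathbf e_s\frac{b_sf_s}{\eta_s\kappa_s}\,\mathrm{sgn}(w)\,\Theta(w\xi)\,e^{-\Gamma_sw\xi/\kappa_s}\right\rangle, \tag{12}$$
$$\mathbf u(\mathbf r)=\frac1{2\pi}\sum_s\left\langle\mathbf t_sf_s\left[\frac{\delta(\xi)}{\eta_s}+\frac{b_s^2|w|}{\eta_s^2\kappa_s}\,\Theta(w\xi)\,e^{-\Gamma_sw\xi/\kappa_s}\right]\right\rangle. \tag{13}$$
The exponential never exceeds one where the step function is nonzero. Hence $\mathbf m$ is $O(Er)$ everywhere, the wake included, and it tends to zero at infinity. The term with $\delta(\xi)$ is the point-force flow $\mathbf u_S\propto1/r$ for a fixed uniform director.

For matching we need the limit $r\ll\ell$. The exponential is then $1+O(r/\ell)$, and $2\Theta(w\xi)=1+\mathrm{sgn}(w)\,\mathrm{sgn}(\xi)$. Therefore
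$$\mathbf m\simeq\mathbf m^*+\tilde{\mathbf m}(\mathbf r),\qquad\mathbf u\simeq\mathbf u_S(\mathbf r)+\mathbf u^*+\tilde{\mathbf u}(\mathbf r). \tag{14}$$
The constant parts are
$$\boxed{\;\mathbf m^*=\frac1{4\pi}\sum_s\left\langle\mathbf e_s\frac{b_sf_s}{\eta_s\kappa_s}\,\mathrm{sgn}(w)\right\rangle,\qquad\mathbf u^*=\frac1{4\pi}\sum_s\left\langle\mathbf t_s\frac{b_s^2f_s}{\eta_s^2\kappa_s}\,|w|\right\rangle\;} \tag{15}$$
and the parts that depend on the direction of $\mathbf r$ are
$$\tilde{\mathbf m}=\frac1{4\pi}\sum_s\left\langle\mathbf e_s\frac{b_sf_s}{\eta_s\kappa_s}\,\mathrm{sgn}(\xi)\right\rangle,\qquad\tilde{\mathbf u}=\frac1{4\pi}\sum_s\left\langle\mathbf t_s\frac{b_s^2f_s}{\eta_s^2\kappa_s}\,w\,\mathrm{sgn}(\xi)\right\rangle. \tag{16}$$
To the order required, $f_s=\mathbf t_s\cdot\mathbf M(\mathbf n_\infty)\cdot\mathbf U$ in both equations.

The fields (16) are odd in $\mathbf r$ and polynomial in $\mathbf U$, of degree one and two respectively. All the nonanalytic dependence on $\mathbf U$ lies in the constants (15).

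## IV. The Director Field and the Flow Near the Sphere

For $r\ll\ell$ we expand
$$\mathbf n=\mathbf n_0+\mathbf n_1+\dots,\qquad\mathbf v=\mathbf v_0+\mathbf v_1+\dots,\qquad\mathbf F=\mathbf F_0+\mathbf F_1+\dots,$$
where the subscript is the relative order in $Er$. The leading flow tends to $-\mathbf U+\mathbf u_S$, in agreement with Eq. (14). At the next order Eqs. (3) and (4) give
$$\mathcal H\mathbf n_1=\mathbf g(\mathbf n_0,\mathbf v_0), \tag{17}$$
$$\mathcal L(\mathbf n_0)\mathbf v_1+\delta\mathcal L[\mathbf n_1]\,\mathbf v_0=\nabla P_1,\qquad\nabla\cdot\mathbf v_1=0 . \tag{18}$$
Here $\mathcal H$ and $\delta\mathcal L$ are the linearisations of $\mathbf h$ and $\mathcal L$ about $\mathbf n_0$. On the sphere $\mathbf v_1=0$, and $\mathbf n_1$ obeys the linearised anchoring condition. Matching to Eq. (14) requires
$$\mathbf n_1\to\tilde{\mathbf m}+\mathbf m^*,\qquad\mathbf v_1\to\tilde{\mathbf u}+\mathbf u^*\qquad(r/R\to\infty). \tag{19}$$

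This problem has at most one solution. The difference of two solutions has $\mathbf n_1=0$ by (b), and then $\mathbf v_1=0$ by the positivity of $D$.

It also determines $\mathbf F_1$. This needs checking, because the elastic stress at this order contains $\mathbf n_2$. Each order of the flux (5) is independent of the surface, so we may take a sphere with $r/R\to\infty$. The stress $\tau_{ij}$ is quadratic in $\nabla\mathbf n$, and every term containing $\mathbf n_2$ also contains $\nabla\mathbf n_0=O(r^{-3})$. By matching to Eq. (12), $\mathbf n_2$ grows no faster than $r$, up to logarithms. These terms therefore carry no flux at infinity. What remains is linear in $(\mathbf n_1,\mathbf v_1,P_1)$, apart from one elastic term quadratic in $\nabla\mathbf n_1$.

We construct the solution as a sum of three parts.

- **Uniform stream.** Take $\mathbf n_1=0$, and let $\mathbf v_1$ be the leading-order flow with velocity $\mathbf u^*$ at infinity. This solves Eq. (18) and the homogeneous form of Eq. (17). Its force is $-\mathbf M\cdot\mathbf u^*$.

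- **Rotation of the pattern.** A rigid rotation of $\mathbf n_0$ about the centre of the sphere, with its defects, is again a static solution. Take the leading-order solution for the far director $\mathbf n_\infty+\mathbf m^*$ and the same $\mathbf U$, and keep its part linear in $\mathbf m^*$. This also solves Eq. (18) and the homogeneous form of Eq. (17), with $\mathbf n_1\to\mathbf m^*$ and $\mathbf v_1\to0$. Its director gradient is $O(r^{-3})$, so it does not affect the quadratic elastic flux. Its force is the corresponding variation of $\mathbf M\cdot\mathbf U$.

- **Local distortion.** The rest solves Eqs. (17) and (18) with $\mathbf n_1\to\tilde{\mathbf m}$ and $\mathbf v_1\to\tilde{\mathbf u}$. The slowest sources decay as $r^{-2}$. They are the viscous torque of $\mathbf u_S$ and the force due to the advection of $\tilde{\mathbf m}$. The fields (16) balance them exactly, since their plane-wave components satisfy $\kappa\tilde m''=bu_S'$ and $\eta\tilde u=bw\tilde m$. All remaining sources are $O(r^{-3})$, up to logarithms. Both operators are self-adjoint and have no decaying null solution, so these sources produce decaying corrections. No term in $\ln r$ is left to be matched, and so no term $Er\ln Er$ appears in the force. In this part $\mathbf n_1$ is linear in $\mathbf U$ and $\mathbf v_1$ is quadratic. Its force is therefore a quadratic form $\mathbf Q(\mathbf U)$.

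Adding the three forces and using Eq. (7), we find
$$\mathbf F_1=-\mathbf M\cdot\mathbf u^*+(M_\parallel-M_\perp)\left[\mathbf n_\infty(\mathbf m^*\cdot\mathbf U)+\mathbf m^*(\mathbf n_\infty\cdot\mathbf U)\right]+\mathbf Q(\mathbf U). \tag{20}$$
This is Eq. (1).

Now let $\mathbf n_0$ be invariant under $\mathbf r\to-\mathbf r$, as it is for weak anchoring, the Saturn ring and the pair of boojums. Inversion maps $\mathbf v(\mathbf r)$ to $-\mathbf v(-\mathbf r)$ and $\mathbf n(\mathbf r)$ to $\mathbf n(-\mathbf r)$, and it reverses forces. Because the fields (16) are odd in $\mathbf r$, it maps the third problem for $\mathbf U$ to that for $-\mathbf U$. Hence $\mathbf Q(-\mathbf U)=-\mathbf Q(\mathbf U)$. A quadratic form is even, so
$$\mathbf Q=0 . \tag{21}$$
In particular, the downstream displacement of a Saturn ring does not change the force at this order.

## V. Results

We first take $\mathbf U$ parallel or perpendicular to $\mathbf n_\infty$. The tilt then vanishes, by axial symmetry in the first case and by the reflection $z\to-z$ of the outer problem in the second. The backflow is along $\mathbf U$. For a pattern with a centre of symmetry, Eqs. (15), (20) and (21) give
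$$\frac U{F_{\parallel,\perp}}=\frac1{M_{\parallel,\perp}}+\frac{c_{\parallel,\perp}}{4\pi}\,U+o(U), \tag{22}$$
where $U=|\mathbf U|$ and
$$\begin{aligned}
c_\parallel&=\int_0^1q(1-q^2)\frac{b_1^2}{\eta_1^2\kappa_1}\,dq,\\
c_\perp&=\frac2{3\pi}\int_0^1\sqrt{1-q^2}\left[\frac{2q^2b_1^2}{\eta_1^2\kappa_1}+\frac{b_2^2}{\eta_2^2\kappa_2}\right]dq .
\end{aligned}\tag{23}$$
For $c_\perp$ we used the azimuthal averages $4/(3\pi)$ of $|\cos\phi|^3$ and $2/(3\pi)$ of $|\cos\phi|\sin^2\phi$.

Since $\gamma_1>0$, the function $b_1$ is not identically zero, and both constants are strictly positive. Thus *both principal mobilities initially rise linearly with speed, with slopes that depend on neither the radius nor the anchoring.*

The dipole has no centre of symmetry, and we have not calculated its $\mathbf Q$. Equation (22) nevertheless applies to it. For perpendicular motion, a rotation by $\pi$ about $\hat{\mathbf z}$ shows that $\mathbf Q$ lies along $\hat{\mathbf z}$, so it is a pure lift. For parallel motion, $\mathbf Q$ cancels from the mean of the forward and backward mobilities.

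For zero anchoring $\mathbf M$ is explicit too. Spread the force $\mathbf F$ uniformly over the surface $r=R$. This replaces $\delta(\xi)$ in $\mathbf u_S$ by $\Theta(R-|\xi|)/(2R)$. The resulting velocity is constant for $r\le R$, so it satisfies the no-slip condition exactly, much as the strain is uniform in Eshelby's inclusion [16]. Hence
$$\frac1{M_\parallel}=\frac1{4\pi R}\int_0^1\frac{1-q^2}{\eta_1}\,dq,\qquad\frac1{M_\perp}=\frac1{8\pi R}\int_0^1\left(\frac{q^2}{\eta_1}+\frac1{\eta_2}\right)dq . \tag{24}$$
These are the mobilities of Ref. [6], which are thereby seen to be exact. Equations (15), (20), (21) and (24) give the drag and the lift in any direction with no unknown coefficient.

The integrals (23) are elementary. They are short when $\alpha_1=\alpha_3=0$ and $K_1=K_2=K_3=K$, a reasonable model for rod-like molecules. Then $\gamma_1=\eta_c-\eta_b$. With $p=\gamma_1/\eta_b$ and $\lambda_{a,b}=\sqrt{\eta_c/\eta_{a,b}}$ we obtain
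$$\begin{aligned}
Kc_\parallel&=\frac14+\frac3{2p}-\frac{2p+3}{2p^2}\ln(1+p),\\
Kc_\perp&=\frac{(\lambda_b-1)^2(\lambda_b+4)}{12\lambda_b(\lambda_b+1)^2}+\frac{(\gamma_1/\eta_a)^2}{6\lambda_a(\lambda_a+1)^2}.
\end{aligned}\tag{25}$$
The first follows on taking $1+pq^2$ as the variable. The second follows from
$$\int_0^1\frac{\sqrt{1-q^2}}{1+pq^2}\,dq=\frac{\pi}{2(1+\sqrt{1+p})}$$
and its derivative in $p$.

As an illustration we insert the Miesowicz viscosities of MBBA [13], $(\eta_a,\eta_b,\eta_c)\approx(41.6,\,23.8,\,103.5)$ mPa s. Equation (25) gives $Kc_\parallel=0.062$ and $Kc_\perp=0.088$. For zero anchoring, with $F_{\rm iso}=6\pi\eta_aRU$,
$$F_\parallel=0.83\,F_{\rm iso}(1-0.040\,Er),\qquad F_\perp=1.42\,F_{\rm iso}(1-0.098\,Er). \tag{26}$$
The ratio at zero speed is $1.71$, close to the $1.69$ of Ref. [2].

For the Saturn ring we take the values $F_\parallel\approx1.07F_{\rm iso}$ and $F_\perp\approx1.61F_{\rm iso}$, from the fully ordered end of Fig. 4 of Ref. [2], as estimates at zero speed. The relative corrections are then $-0.05\,Er$ and $-0.11\,Er$, so that
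$$\frac{F_\perp}{F_\parallel}\approx1.50\,(1-0.06\,Er). \tag{27}$$
These numbers inherit the simplifications of Eq. (25) and the uncertainty of the input. Equations (22) and (23) involve neither.

We turn to oblique motion, $\mathbf U=U(S,0,C)$ with $S=\sin\psi$ and $C=\cos\psi$. The role of the tilt is clearest for weak viscous anisotropy, where $\eta_s\simeq\eta$ and $\mathbf F_0\simeq6\pi\eta R\mathbf U$. We again take one elastic constant. From Eq. (9),
$$\sum_s\mathbf e_sb_sf_s=\alpha_2k_z\mathbf F_\perp+\alpha_3F_z\mathbf k_\perp-\gamma_2k_z(\mathbf k\cdot\mathbf F)\mathbf k_\perp .$$
Put $\mu=\mathbf k\cdot\hat{\mathbf U}$. Then $\langle\mathbf k\,\mathrm{sgn}\,\mu\rangle=\hat{\mathbf U}/2$ and $\langle k_ik_j|\mu|\rangle=(\delta_{ij}+\hat U_i\hat U_j)/8$, and Eq. (15) becomes
$$\mathbf m^*=\frac9{32}\frac{\gamma_2}{\gamma_1}\,Er\,\sin2\psi\;\hat{\mathbf x}. \tag{28}$$
For rod-like molecules $\gamma_2<0$, so the axis of the pattern turns away from the line of motion.

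Now set $\alpha_1=\alpha_3=0$. The component of $\mathbf u^*$ along $\mathbf U$ is $\frac32(\gamma_1/\eta)\,Er\,U$ times the average
$$\left\langle|\mu|\,k_z^2\left[1-\mu^2-(C-k_z\mu)^2\right]\right\rangle=\frac{C^4}{24}+\frac{C^2S^2}6+\frac{13S^4}{192}.$$
This is evaluated by writing $k_z=\mu C+\sqrt{1-\mu^2}\,S\cos\phi$ and averaging over $\mu$ and $\phi$. Expansion of Eq. (24) gives, as in Refs. [5,6],
$$M_\perp-M_\parallel=6\pi R\,\Delta\eta,\qquad\Delta\eta=\tfrac15\gamma_1+\tfrac12(\eta_a-\eta_b).$$
For zero anchoring Eq. (20) therefore yields
$$\frac{\mathbf F_1\cdot\hat{\mathbf U}}{F_{\rm iso}}=\frac{Er}\eta\left[\frac98\Delta\eta\,C^2S^2-\gamma_1\left(\frac{C^4}{16}+\frac{C^2S^2}4+\frac{13S^4}{128}\right)\right]. \tag{29}$$
The first term is due to the tilt and the second to the backflow. At $\psi=45^\circ$ the tilt dominates if $\eta_a-\eta_b>\frac{121}{360}\gamma_1$, which is compatible with positive dissipation. In such a material the friction falls with speed along both principal directions and rises along the diagonal.

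A magnetic field $H$ along $\mathbf n_\infty$ adds $-\chi m$ to the right side of the torque balance in Eq. (10), with $\chi=\chi_aH^2>0$. Let its coherence length be of order $\ell$. The field then changes the inner problem only at order $Er^2$. The director amplitude in the outer region is $m=bf\,G'/(2\pi\eta)$, where
$$\kappa G''+\Gamma wG'-\chi G=\delta(\xi).$$
The decaying solution is $G=-\Delta^{-1}\exp[-(\Gamma w\xi+\Delta|\xi|)/(2\kappa)]$, with $\Delta=\sqrt{\Gamma^2w^2+4\kappa\chi}$. The jump of $G'$ at the origin is still $1/\kappa$, so the fields (16) are unchanged. The mean of its two limits is $\Gamma w/(2\kappa\Delta)$. Equation (1) therefore holds with the replacement
$$\mathrm{sgn}(w)\;\to\;\frac{\Gamma_sw}{\sqrt{\Gamma_s^2w^2+4\kappa_s\chi}} \tag{30}$$
in Eq. (15), where $|w|$ is read as $w\,\mathrm{sgn}(w)$. A field too weak to disturb the pattern on the sphere can thus suppress the nonanalytic correction.

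Finally, let the sphere follow a path $\mathbf X(t)$ whose velocity changes on the time scale $\ell/U$. The inertial analogue was treated by Lovalenti and Brady [17]. In the inner region $\partial_t\mathbf n$ is of order $Er^2\,U/R$, so Sec. IV is unchanged. In the laboratory frame, and without a field, Eq. (10) is solved by
$$m=-\frac{b\,\partial_\xi\Psi}{2\pi\eta\Gamma},\qquad u=\frac{f\,\delta(\xi-\mathbf k\cdot\mathbf X)}{2\pi\eta}+\frac{b^2\,\partial_t\Psi}{2\pi\eta^2\Gamma},$$
$$\Psi=\int_{-\infty}^tf(t')\,\Phi\big(\xi-\mathbf k\cdot\mathbf X(t'),\,t-t'\big)\,dt' .$$
Here $\Phi$ is the one-dimensional heat kernel with diffusivity $\kappa/\Gamma$. At $\xi=\mathbf k\cdot\mathbf X(t)$, the derivative $\partial_\xi\Psi$ jumps by $-\Gamma f/\kappa$ and $\partial_t\Psi$ jumps by $\Gamma wf/\kappa$. These jumps reproduce Eq. (16). The means of the one-sided limits give
$$\begin{aligned}
\mathbf m^*&=-\frac1{2\pi}\sum_s\left\langle\frac{\mathbf e_sb_s}{\eta_s\Gamma_s}\int_{-\infty}^tf_s\,\partial_\xi\Phi_s\,dt'\right\rangle,\\
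\mathbf u^*&=\frac1{2\pi}\sum_s\left\langle\frac{\mathbf t_sb_s^2}{\eta_s^2\Gamma_s}\int_{-\infty}^t\left(\frac{df_s}{dt'}\,\Phi_s-wf_s\,\partial_\xi\Phi_s\right)dt'\right\rangle .
\end{aligned}\tag{31}$$
In the integrands $f_s$ and $w$ are taken at $t'$, and the arguments of $\Phi_s$ are $\mathbf k\cdot[\mathbf X(t)-\mathbf X(t')]$ and $t-t'$. With these values Eq. (1) gives the force for an unsteady motion. For constant velocity, the identity $\int_0^\infty\Phi(wt,t)\,dt=1/|w|$ returns Eq. (15).

For displacements much smaller than $\ell$, only the term with $df_s/dt'$ remains. The mobility at a low Laplace frequency $\nu$ is then
$$\mathbf M^{-1}+\mathbf B\sqrt\nu,\qquad\mathbf B=\frac1{4\pi}\sum_s\left\langle\frac{b_s^2\,\mathbf t_s\mathbf t_s}{\eta_s^2\sqrt{\kappa_s\Gamma_s}}\right\rangle . \tag{32}$$
By the fluctuation–dissipation theorem, this response corresponds to a mean square displacement $2k_BT\,[t/M+2B\sqrt{t/\pi}]$ along each principal axis for $t\gg\gamma_1R^2/K$. Since $B>0$, normal diffusion is approached from the subdiffusive side. Turiv et al. [18] observed subdiffusion and attributed it to director relaxation. They also observed superdiffusion, which Eq. (32) does not describe.

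## VI. Conclusion

The fixed director approximation fails beyond the distance $R/Er$, and this changes the force on a sphere already at first order in $Er$. The distant liquid crystal supplies a uniform flow and a uniform rotation of the director, and the sphere responds to both through its zero-speed resistance tensor. For patterns with a centre of symmetry there is no other contribution. Existing values of $M_\parallel$ and $M_\perp$ therefore determine the first nonlinear correction to the drag and the lift, with no further solution of the flow around the defects.

The most direct test is a plot of $U/F$ against $U$ for a falling or magnetically driven sphere. By Eq. (22), spheres of different size and surface treatment should give different intercepts and the same initial slope. The walls must be much farther away than $\ell$, which is about $125\,\mu$m at $1\,\mu$m/s. The same condition applies to the box in a numerical study.

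The tilt could be observed directly. A Saturn ring on a sphere moving obliquely should turn through an angle proportional to the speed, and the sense of this rotation should stay the same when the motion is reversed. A weak aligning field should reduce the tilt and the gain in mobility according to Eq. (30).

## References

1. H. Heuer, H. Kneppe and F. Schneider, Mol. Cryst. Liq. Cryst. **214**, 43 (1992).
2. R. W. Ruhwandl and E. M. Terentjev, Phys. Rev. E **54**, 5204 (1996); cond-mat/9608034.
3. H. Stark and D. Ventzki, Phys. Rev. E **64**, 031711 (2001).
4. J. C. Loudet, P. Hanusse and P. Poulin, Science **306**, 1525 (2004).
5. F. Mondiot, J.-C. Loudet, O. Mondain-Monval, P. Snabre, A. Vilquin and A. Würger, Phys. Rev. E **86**, 010401 (2012); arXiv:1401.7455.
6. M. Gómez-González and J. C. del Álamo, J. Fluid Mech. **725**, 299 (2013); arXiv:1309.2345.
7. D. Golovaty and N. K. Yip, J. Fluid Mech. **1024**, A41 (2025); arXiv:2409.00939.
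8. H. Stark and D. Ventzki, Europhys. Lett. **57**, 60 (2002).
9. J. Fukuda, H. Stark, M. Yoneya and H. Yokoyama, J. Phys.: Condens. Matter **16**, S1957 (2004).
10. I. Proudman and J. R. A. Pearson, J. Fluid Mech. **2**, 237 (1957).
11. H. Brenner and R. G. Cox, J. Fluid Mech. **17**, 561 (1963).
12. G. Ryskin and M. Kremenetsky, Phys. Rev. Lett. **67**, 1574 (1991).
13. P. G. de Gennes and J. Prost, *The Physics of Liquid Crystals*, 2nd ed. (Clarendon, Oxford, 1993).
14. O. V. Kuksenok, R. W. Ruhwandl, S. V. Shiyanovskii and E. M. Terentjev, Phys. Rev. E **54**, 5198 (1996); T. C. Lubensky, D. Pettey, N. Currier and H. Stark, Phys. Rev. E **57**, 610 (1998).
15. F. John, *Plane Waves and Spherical Means Applied to Partial Differential Equations* (Interscience, New York, 1955).
16. J. D. Eshelby, Proc. R. Soc. London A **241**, 376 (1957).
17. P. M. Lovalenti and J. F. Brady, J. Fluid Mech. **256**, 561 (1993).
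18. T. Turiv et al., Science **342**, 1351 (2013); arXiv:1311.2548.
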